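\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lenard chains and spectral curves}
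\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove a structure theorem for algebraically integrable systems whose
  Hamiltonians form Lenard chains of a Poisson pencil. For systems with simple
  fibres, enough moduli and long chains, it yields a Lax representation whose
  spectral parameter is the parameter of the pencil. A single chain of length
  at least $17$ then forces an explicit family of hyperelliptic curves. We also
  show that the Hamiltonians of the elliptic Calogero-Moser and Hitchin systems
  cannot be the traces of the powers of a rational recursion operator.
\end{abstract}

\section{Introduction}

Two structures recur in the integrable systems that can be solved explicitly: a
pair of compatible Poisson bivectors $\pi_0,\pi_1$ in the sense of Magri
\cite{mag}, and a Lax equation with a spectral parameter. The first one
produces commuting Hamiltonians in two ways. If $\pi_0$ is symplectic, one takes
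the traces of the powers of the recursion operator $N=\pi_1\pi_0^{-1}$
\cite{mm}. If the pencil is degenerate, one takes the coefficients of its
\emph{Lenard chains}, that is, of the polynomials $H_i(\lambda)$ satisfying
$(\pi_1-\lambda\pi_0)\,\de H_i(\lambda)=0$ \cite{gz}. The second structure
produces a spectral curve and a solution in theta functions \cite{amv}.

The passage from Lax equations to Poisson pencils is well understood
\cite{rs,bea,hh}. In the resulting examples the spectral curve has the special
form
\begin{equation}
  \label{eq:curve}
  \Gamma\bigl(y,\lambda,H_1(\lambda),\dots,H_r(\lambda)\bigr)=0
\end{equation}
for a fixed polynomial $\Gamma$. Less is known in the opposite direction.
Falqui and Pedroni \cite{fp} obtain algebro-geometric brackets from a pencil,
provided that a spectral curve and a suitable transversal distribution are
given. Hurtubise and Markman \cite{hur,hm} reconstruct an ambient space for the
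spectral curves, provided that the fibres are already known to be Jacobians or
Prym varieties. Bartocci and Tacchella \cite{bt} construct recursion operators
from quivers, and suggest Seiberg-Witten systems as a further source of
examples. Behind these works lies a general question: which algebraically
integrable systems are bihamiltonian, and does the pencil itself produce a
spectral curve?

In this paper we address this question without assuming that any curve is
present. Theorem \ref{teo:radon} shows that the abelian varieties of an
algebraically integrable system with $r$ Lenard chains are obtained, by a Radon
transform, from variations of Hodge structure on the space with coordinates
$(\lambda,z_1,\dots,z_r)$ and on a hypersurface in it. Theorem \ref{teo:finite}
shows that the first of these variations has finite monodromy when the chains
are long, in an explicit numerical sense. Suppose now that the fibres are
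simple, have more than $r$ moduli, and vary with some long chain. Then the system
has a Lax representation with spectral curve \eqref{eq:curve}, and its fibres
are Prym varieties up to isogeny and a constant factor (corollary
\ref{cor:lax}). For a single chain of length $g\geq17$ we obtain a
classification (theorem \ref{teo:one}): the fibres are isogenous to the
Jacobians of the curves
\begin{equation}
  \label{eq:hyp}
  y^2=f_2(\lambda)H(\lambda)^2+f_1(\lambda)H(\lambda)+f_0(\lambda)\,,
  \qquad \deg f_j\leq 2g+2-jg\,,
\end{equation}
with fixed polynomials $f_j$. Thus the curves familiar from the Mumford system
and the periodic Toda lattice \cite{mum,van} belong to the only possible
family. As far as we know, no converse of this kind was available.

In the symplectic case the answer is negative: if the monodromy is large, an
invariant recursion operator has only one eigenvalue (theorem \ref{teo:N}). In
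section \ref{sec:ex} we apply this to the elliptic Calogero-Moser and Hitchin
systems, and show that the assumption on the length of the chains cannot be
dropped. Section \ref{sec:fin} lists what remains open.

Two of our starting points are borrowed. The space of the pairs $(\lambda,z)$ is
the twistor space of the web that Gelfand and Zakharevich attach to a pencil
\cite{gz,zak}. The inversion of Radon transforms by means of the Fourier
transform of $D$-modules is due to Brylinski \cite{bry}. We close the
introduction by collecting the Hodge theory that we need.

\subsection{Variations of Hodge structure}
\label{hodge}

All varieties are complex. By a \emph{variation} on a variety we mean a
polarizable variation of rational Hodge structure with a monodromy invariant
lattice, defined on a dense Zariski open subset which we shrink freely.
Variations and their local systems are semisimple, their local monodromies are
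quasi-unipotent, and their invariants form constant subvariations
\cite{del,sch}.

If $L$ is a variation of rank $n$ on $\PP^1$, defined on the open set
$j\colon U\hookrightarrow\PP^1$, the groups $\IH^i(\PP^1,L)=H^i(\PP^1,j_*L)$
carry pure Hodge structures \cite{zuc}. The \emph{drop} of $L$ at a point is the
codimension of the invariants of the local monodromy. The Euler characteristic
gives
\begin{equation}
  \label{eq:euler}
  \dim\IH^1(\PP^1,L)=(\text{sum of the drops})-2n+2\dim\IH^0(\PP^1,L)\,.
\end{equation}
Let $F^p$ be the smallest nonzero step of the Hodge filtration of $L$. Let $E$
be its saturation in the Deligne extension whose sections have exponents in
$(-1,0]$. Then \cite{zuc,sai2}
\begin{equation}
  \label{eq:zucker}
  F^{p+1}\IH^{i+1}(\PP^1,L)=H^i(\PP^1,E(-2))\,.
\end{equation}

We also use mixed Hodge modules \cite{sai}. Their derived categories have the
usual direct and inverse images and adjunctions, compatible with those of
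constructible complexes and of regular holonomic $D$-modules. The simple objects
are the intersection complexes $\IC(Y,L)$ of simple polarizable variations of
Hodge structure on irreducible subvarieties $Y$. The decomposition theorem, and
hence the global invariant cycle theorem, holds for these objects.

\section{Algebraically integrable bihamiltonian systems}

\subsection{General setting}

A system of commuting Hamiltonians $h\colon M\to B$ is \emph{algebraically
integrable} if, after shrinking $B$ and replacing $M$ by a birational model, $h$
is smooth and projective, its fibres $A_b$ are isomorphic to abelian varieties,
and the Hamiltonian vector fields of the functions on $B$ are regular and span
the tangent spaces of the fibres. The \emph{number of moduli} is the dimension
of the image of the period map $b\mapsto A_b$. We denote by $\VV$ the variation
$b\mapsto H^1(A_b,\QQ)$, by $\nabla$ its Gauss-Manin connection and by
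$\pair{\cdot}{\cdot}$ a polarization.

Let $P_k=H^0(\PP^1,\OO(k))$ be the space of polynomials in $\lambda$ of degree
at most $k$. Fix integers $k_1,\dots,k_r\geq1$ and set
\[
  g=\sum_i k_i\,,\qquad B=\bigoplus_i P_{k_i}\,,\qquad
  U=\bigoplus_i P_{k_i-1}\,.
\]
For $u\in U$ and $\ell\in P_1$ we regard $\ell u\in B$ as a constant vector
field on $B$.

\begin{defn}
  A \emph{Lenard system} is a variety $M$ of dimension $2g+r$ with two
  compatible rational Poisson bivectors $\pi_0,\pi_1$ and polynomials
  $H_i(\lambda)=\sum_{a=0}^{k_i}H_{ia}\lambda^a$ such that
  $(\pi_1-\lambda\pi_0)\,\de H_i(\lambda)=0$ and the map
  $h=(H_1,\dots,H_r)\colon M\to B$ is dominant and algebraically integrable. We
  call $k_i$ the \emph{length} of the $i$-th chain.
\end{defn}

Common Casimirs of $\pi_0$ and $\pi_1$, if present, are given fixed general
values. The $g$ vector fields
$X_{ia}=\pi_0\,\de H_{ia}=\pi_1\,\de H_{i,a+1}$, $0\leq a<k_i$, form a basis of
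the invariant vector fields on $A_b$. Let $\vartheta_{ia}$ be the dual basis of
$H^0(A_b,\Omega^1)=F^1\VV_b$, and put $\vartheta_u=\sum u_{ia}\vartheta_{ia}$
for $u=(\sum_a u_{ia}\lambda^a)_i\in U$. The next lemma is the cubic condition
of Donagi and Markman \cite{dm}, imposed on all members of the pencil at once.

\begin{lem}
  \label{lem:period}
  In every Lenard system one has
  \begin{equation}
    \label{eq:lenard}
    \nabla_{\ell u}\vartheta_v=\nabla_{\ell v}\vartheta_u
    \qquad\text{for all } u,v\in U,\ \ell\in P_1\,.
  \end{equation}
  Conversely, an abelian scheme over an open subset of $B$, with an algebraic
  frame of $F^1\VV$ satisfying \eqref{eq:lenard}, is a Lenard system.
\end{lem}
\begin{proof}
  For $\ell=\ell_0+\ell_1\lambda$ put $\pi_\ell=\ell_0\pi_0+\ell_1\pi_1$. Let
  $t_u$ be the multivalued function obtained by integrating $\vartheta_u$ along
  the fibres from a local section. The definition of the $X_{ia}$ gives
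  $\{f,t_u\}_\ell=\partial_{\ell u}f$ and $\{f,f'\}_\ell=0$ for functions $f,f'$
  on $B$. The $X_{ia}$ preserve $\pi_\ell$ and the functions $X_{ia}t_u$ are
  constant, so $\{t_u,t_v\}_\ell$ is constant on the fibres. It is therefore
  unchanged by continuation along a cycle $\gamma$ of the fibre, which adds to
  $t_u$ the period $\varpi_u=\oint_\gamma\vartheta_u$. Hence
  $\partial_{\ell v}\varpi_u=\partial_{\ell u}\varpi_v$, which is
  \eqref{eq:lenard}.

  Conversely, the same brackets together with $\{t_u,t_v\}_\ell=0$ define a
  constant pencil on $B\times U^*$. By \eqref{eq:lenard} it is invariant under
  the period lattice, so it descends to the abelian scheme $M$. It is algebraic
  along the zero section. On each fibre $\bigwedge^2TM$ is an iterated extension
  of trivial bundles, so restriction to the zero section embeds the algebraic
  bundle $h_*\bigwedge^2TM$. Thus the pencil is algebraic.
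\end{proof}

\subsection{The spectral variation}

Let $Z$ be the total space of $\bigoplus_i\OO(k_i)$ over $\PP^1$, with
coordinates $(\lambda,z_1,\dots,z_r)$. A point $b\in B$ is a section
$b\colon\PP^1\to Z$, which we identify with its image.

\begin{teo}
  \label{teo:radon}
  For every Lenard system there are a variation $L$ of weight $0$ on $Z$ and a
  variation $L'$ of weight $1$ on a hypersurface $Y\subset Z$, possibly empty or
  reducible, such that the variations
  \begin{equation}
    \label{eq:radon}
    b\mapsto H^1(A_b,\QQ)\qquad\text{and}\qquad
    b\mapsto \IH^1(\PP^1,b^*L)\oplus\bigoplus_{x\in b\cap Y}L'_x
  \end{equation}
  become isomorphic when their constant summands are removed. If we omit the
  simple summands of $L$ and $L'$ whose contribution is constant, then $Y$ and
  the complex local systems of $L$ and $L'$ are unique.
\end{teo}
\begin{proof}
  \emph{Step 1: a differential equation.} By \eqref{eq:lenard} and flatness,
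  \[
    \nabla_u\nabla_{\lambda v}\vartheta_w=\nabla_u\nabla_{\lambda w}\vartheta_v
    =\nabla_{\lambda w}\nabla_u\vartheta_v\,,
  \]
  and the last expression is symmetric in $u,v$. So every $\vartheta_w$ is
  annihilated by the constant coefficient operators
  \begin{equation}
    \label{eq:john}
    \partial_u\partial_{\lambda v}-\partial_v\partial_{\lambda u}
    \qquad(u,v\in U)\,,
  \end{equation}
  which generalize John's operator \cite{john}. View them as quadrics on $B^*$.
  They vanish at $\xi$ exactly when $u\mapsto\xi(u)$ and
  $u\mapsto\xi(\lambda u)$ are linearly dependent, that is, when $\xi(\ell U)=0$
  for some $\ell\neq0$. Now $\ell U$ is the space of sections vanishing at the
  zero of $\ell$. Hence the common zero set $\Sigma$ of the quadrics is the
  image of the map $q\colon Z^*\to B^*$ dual to evaluation. This map is proper.
  Since all $k_i\geq1$, it is a closed embedding over $B^*\setminus0$.

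  Let $\FT$ denote the Fourier transform of holonomic $D$-modules on a vector
  bundle. The $\vartheta_w$ generate a $D_B$-submodule of the meromorphic
  extension of the Gauss-Manin connection. By \eqref{eq:john}, the Fourier
  transform of this submodule is supported on $\Sigma$. Generically the
  submodule is a flat subbundle containing $F^1$. It corresponds to a local
  system $\VV'\subset\VV_\CC$ with $\VV'+\overline{\VV'}=\VV_\CC$. As
  $\IC(B,\VV')$ is a subquotient of the submodule, $\FT\IC(B,\VV')$ is supported
  on $\Sigma$ too.

  \emph{Step 2: inversion.} Consider
  $B\xleftarrow{\pr}B\times\PP^1\xrightarrow{\ev}Z$, the functor
  $R=\pr_*\ev^*$ and its right adjoint $R'=\ev_*\pr^!$. The transform $\FT$ is
  an exact equivalence. It commutes with direct image along a map of the bases
  and, up to a shift, turns inverse image along a linear map into direct image
  along the dual map \cite{bry,kl}. Since $\ev$ is linear over $\PP^1$, we get
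  $\FT R\simeq q_*\FT$ up to a fixed shift. Therefore $\FT$ turns the counit
  $\varepsilon\colon RR'\to\mathrm{id}$ into the counit $q_*q^!\to\mathrm{id}$.

  Call a $D_B$-module \emph{constant} if it is a sum of copies of $\OO_B$.
  Equivalently, its Fourier transform is supported at the origin. Kashiwara's
  equivalence for the closed embedding $q$ over $B^*\setminus0$ gives:
  \begin{enumerate}
  \item[(a)] modulo constant modules, a fixed shift of $R$ is exact;
  \item[(b)] if $\mathcal P$ is a simple $D_Z$-module, the cohomology of
    $R\mathcal P$ has at most one nonconstant simple constituent, and when there
    is one it determines $\mathcal P$;
  \item[(c)] $\varepsilon$ is an isomorphism modulo constants on modules whose
    Fourier transform is supported on $\Sigma$.
  \end{enumerate}
  By (c), $\varepsilon$ is an isomorphism modulo constants on $\IC(B,\VV')$. On
  constructible complexes $\varepsilon$ is defined over $\QQ$, so the same holds
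  for $\overline{\VV'}$. By semisimplicity it holds for $\IC(B,\VV)$.

  \emph{Step 3: Hodge structures.} Put $\mathcal K=R'\IC(B,\VV)$, a complex of
  mixed Hodge modules. The counit $R\mathcal K\to\IC(B,\VV)$ is a morphism of
  such complexes. Let $\mathcal P$ run through the simple constituents of the
  cohomology of $\mathcal K$. The local system of each $\mathcal P$ has an
  invariant lattice, since $\IC(B,\VV)$, and hence $\mathcal K$, comes from a
  constructible complex over $\mathbb Z$. By (a) and Step 2, the nonconstant
  constituents of $\IC(B,\VV)$ are, with multiplicities, those of the cohomology
  of the complexes $R\mathcal P$. So the nonconstant summands of $\VV$ are those
  of the variations $b\mapsto H^\bullet(\PP^1,b^*\mathcal P)$.

  Since $\ev$ is smooth, a general section is transverse to a stratification
  adapted to $\mathcal P$. If the support of $\mathcal P$ has codimension at
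  least two, it contributes nothing. If $\mathcal P=\IC(Y,L')$ for a
  hypersurface $Y$, it contributes $\bigoplus_{x\in b\cap Y}L'_x$. If
  $\mathcal P=\IC(Z,L)$, it contributes $\IH^\bullet(\PP^1,b^*L)$. In this case
  (a) shows that at most one degree is nonconstant. As $\IH^0$ and $\IH^2$ have
  isomorphic local systems, that degree is $1$. We discard the $\mathcal P$ with
  constant contribution and add up the others. Their weights are as stated
  because $\VV$ has weight $1$. Uniqueness follows from (b).
\end{proof}

We call $L$, with the superfluous summands omitted, the \emph{spectral
variation} of the system. If its monodromy group $W$ is finite, it defines a
branched Galois cover of $Z$ and a $W$-lattice $\Lambda$. The cover restricts to
a curve $C_b$ over each general section, connected by Bertini's theorem. Then
$\IH^1(\PP^1,b^*L)=(H^1(C_b,\QQ)\otimes\Lambda)^W$ is the first cohomology of
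the generalized Prym variety $\Hom_W(\Lambda,\Jac C_b)^0$. So the existence of
spectral curves is a question about the monodromy of $L$.

\subsection{Long chains and Lax equations}

\begin{defn}
  A chain of length $k$ is \emph{long} if $(k-2)\varphi(m)>2g$ for all integers
  $m\geq k$, where $\varphi$ is Euler's function.
\end{defn}

Since $\varphi(m)\geq\sqrt m$ for $m>6$, it suffices that $k\geq7$ and
$(k-2)\sqrt k>2g$. Moreover, a chain of maximal length is long as soon as
$k>4r^2+2$, because then $g\leq rk$ and $\varphi(m)\geq2r+1$.

Let $L$ now be a simple summand of the spectral variation, of rank $n$. Suppose
that $L$ \emph{depends on $z_i$}, meaning that it is not a pull-back under the
projection that forgets $z_i$. Put $k=k_i$. Take a general section and let only
its $i$-th coordinate vary. This sweeps out a copy of the total space of
$\OO(k)$ in $Z$, which we complete to a Hirzebruch surface $S$. Let $\sigma$ be
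the section at infinity, $\Phi$ a general fibre, and $C$ a general member of the
base point free system $|\sigma+k\Phi|$. Then $C$ is a general section of $Z$,
so
\[
  \IH^1(C,L)=V_1\oplus V_0\,,
\]
where $V_1$ is a summand of $\VV$ and $V_0$ is constant. Let $D$ be the sum of
the curves in $S$ other than $\sigma$, each counted with the drop of $L$ around
it, and put $\delta=D\cdot\Phi$.

\begin{lem}
  \label{lem:rank}
  The local system $L|_\Phi$ has no invariants, and the Hodge structure $V_0$ is
  a subquotient of $\IH^1(\Phi,L)$. Moreover,
  \begin{equation}
    \label{eq:rank}
    \dim V_0\leq\delta-n\qquad\text{and}\qquad(k-2)\,\delta\leq2g\,.
  \end{equation}
\end{lem}
\begin{proof}
  The invariants along the lines in the direction of $z_i$ form a subvariation
  of $L$ on $Z$. It is proper because $L$ depends on $z_i$, so it is zero.

  The incidence variety in $S\times|C|$ is a projective bundle over $S$, so its
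  $\IH^1$ with coefficients in $L$ is $\IH^1(S,L)$. By the global invariant cycle
  theorem, $V_0$ lies in the image of $\IH^1(S,L)\to\IH^1(C,L)$. Choose an open
  set $S^\circ\subset S$ on which $L$ is a local system and which is a
  topological fibre bundle over an open subset of $\PP^1$. The group
  $\IH^1(S,L)$ injects into $H^1(S^\circ,L)$. The latter injects into
  $H^1(\Phi\cap S^\circ,L)$ by the Leray spectral sequence, since there are no
  invariants along the fibres. So $\IH^1(S,L)\to\IH^1(\Phi,L)$ is injective,
  which proves the claim about $V_0$.

  The drop of $L|_\Phi$ at infinity is at most $n$, so \eqref{eq:euler} gives
  $\dim\IH^1(\Phi,L)\leq\delta-n$. In particular $n\leq\delta$. Finally
  $D\cdot C=D\cdot\sigma+k\delta\geq k\delta$, whence
  \[
    2g\geq\dim V_1\geq(k\delta-2n)-(\delta-n)\geq(k-2)\,\delta\,.\qedhere
  \]
\end{proof}

\begin{teo}
  \label{teo:finite}
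  Let $L$ be a simple summand of the spectral variation which depends on the
  variable $z_i$ of a long chain. Then $L$ has finite monodromy and rank at most
  $2g/(k_i-2)$. If all chains are long, the whole spectral variation has finite
  monodromy.
\end{teo}
\begin{proof}
  The bound on the rank is \eqref{eq:rank}. Let $F^p$ be the smallest nonzero
  step of the Hodge filtration, and $a$ its rank. If $p=0$, then $L$ has type
  $(0,0)$. Its monodromy preserves a lattice and a definite form, so it is
  finite. We assume $p\geq1$ and seek a contradiction.

  Let $E_C$ and $E_\Phi$ be the extensions of $F^p$ over $C$ and $\Phi$
  described in \S~\ref{hodge}, and put $d=\deg E_\Phi$. Since
  $\IH^2(\Phi,L)=0$, formula \eqref{eq:zucker} and Riemann-Roch give
  $\dim F^{p+1}\IH^1(\Phi,L)=d-a$. In particular $d\geq a$. They also give
  $\dim F^{p+1}\IH^1(C,L)\geq\deg E_C-a$. Now $F^{p+1}V_1=0$, because $V_1$ is
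  part of the first cohomology of an abelian variety. Lemma \ref{lem:rank}
  therefore yields
  \begin{equation}
    \label{eq:upper}
    \deg E_C\leq d\,.
  \end{equation}

  For a lower bound, choose a smooth projective surface $S'$ and a generically
  finite map $S'\to S$ such that the pull-back of $L$ has unipotent monodromy
  around a normal crossing boundary. The determinant of the canonical extension
  of $F^p$ to $S'$ is nef \cite[Theorem 17]{kaw}. Its push-forward, divided by
  the degree of the map, is a nef class $\Theta$ on $S$. For a curve $G\subset S$
  let $w_G\geq0$ be minus the sum of the $a$ exponents of $F^p$ along $G$, taken
  in $(-1,0]$. Comparing the two extensions gives
  \[
    \deg E_C=\Bigl(\Theta+\sum_G w_GG\Bigr)\cdot C\,,\qquad
    d=\Bigl(\Theta+\sum_G w_GG\Bigr)\cdot\Phi\,.
  \]
  We have $\sigma\cdot C=0$. The class $\Theta$ and all curves $G\neq\sigma$
  meet $C-k\Phi\sim\sigma$ nonnegatively. Hence $\deg E_C\geq k(d-w_\sigma)$.

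  Let $m$ be the largest order of an eigenvalue of the monodromy around
  $\sigma$. Then $w_\sigma\leq a(1-1/m)\leq d(1-1/m)$, so $\deg E_C\geq kd/m$. By
  \eqref{eq:upper} we get $m\geq k$. But this monodromy is a rational matrix of
  size $n$, so $\varphi(m)\leq n\leq2g/(k-2)$. This is impossible for a long
  chain.

  For the last assertion, note that a summand depending on no $z_i$ contributes
  a constant to \eqref{eq:radon}, and has been omitted.
\end{proof}

\begin{cor}
  \label{cor:lax}
  Consider a Lenard system with more than $r$ moduli, whose very general fibre is
  simple and varies with the coefficients of at least one long chain. Then:
  \begin{enumerate}
  \item $Y$ is empty, $L$ is simple with finite monodromy, and the Prym variety
    of $C_b$ is isogenous to the product of $A_b$ and a constant abelian variety;
  \item there are matrices $\mathsf L(\lambda)$ and $\mathsf M_{ia}(\lambda)$,
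    polynomial in $\lambda$ and rational on $M$, and a polynomial $\Gamma$ with
    constant coefficients, such that
    \[
      X_{ia}\mathsf L=[\mathsf L,\mathsf M_{ia}]\,,\qquad
      \det(y-\mathsf L(\lambda))=
      \Gamma\bigl(y,\lambda,H_1(\lambda),\dots,H_r(\lambda)\bigr)\,.
    \]
    The spectral curve has normalization $C_b$. The matrix $\mathsf L$ is
    multiplication by $y$ on a line bundle over $C_b$, whose class defines a
    finite map $A_b\to\Jac C_b$.
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) The variation $\VV$ is simple and nonconstant, so exactly one simple
  summand of $L$ or $L'$ occurs in \eqref{eq:radon}. Suppose it belongs to $L'$.
  The very general fibre being simple, $\VV$ embeds locally in $L'_{x(b)}$ for a
  single branch $x(b)$ of $b\cap Y$. The period map then factors locally through
  $Y$, which has dimension $r$, a contradiction. So the summand is $L$. It
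  depends on the variable of the long chain with which $A_b$ varies, and theorem
  \ref{teo:finite} applies.

  (2) Let $y$ be a generator of the Galois extension of $\CC(Z)$ defined by $L$,
  integral over $\CC[\lambda,z]$, with minimal polynomial $\Gamma$. Let
  $\mathcal C$ be the generic curve $C_b$, defined over $\CC(B)$. The generic
  fibre of $h$ is a torsor of finite order under an abelian variety. By (1) and
  \cite[4.4.3]{del}, it has a finite map to $\Jac\mathcal C$. This map is a point
  of $\Jac\mathcal C$ over $\CC(M)$. Since Brauer groups are torsion, a positive
  multiple of this point is represented by a line bundle.

  The sections of the line bundle over $\lambda\neq\infty$ form a free
  $\CC(M)[\lambda]$-module. Choose a basis and let $\mathsf L$ be the matrix of
  $y$. The vector field $X_{ia}$ annihilates $\CC(B)$, so it acts on the
  coordinate ring of the affine curve over $\CC(M)$ as a derivation annihilating
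  $\lambda$ and $y$. This derivation lifts to any projective module. In our basis
  a lift reads $X_{ia}+\mathsf M_{ia}$, and it commutes with $\mathsf L$. This is
  the Lax equation.
\end{proof}

\subsection{Systems with a single chain}

Now let $r=1$, so that $B=P_g$ and $U=P_{g-1}$.

\begin{teo}
  \label{teo:one}
  Consider a Lenard system with a single chain, of length $g\geq17$, which has at
  least two moduli and whose very general fibre is simple.
  \begin{enumerate}
  \item There are polynomials $f_0,f_1,f_2$ such that the family of fibres is
    isogenous to the family of Jacobians of the genus $g$ curves \eqref{eq:hyp}.
  \item If the system has $g+1$ moduli, then $\vartheta_u=c\,u\,\de\lambda/y$ for
    a constant $c$. The flows are thus those of the Jacobi inversion problem.
  \end{enumerate}
  Conversely, every family \eqref{eq:hyp} of curves of genus $g$ comes from a
  Lenard system.
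\end{teo}
\begin{proof}
  Write \eqref{eq:hyp} as $y^2=f(\lambda,H(\lambda))$ and put
  $\eta_u=u\,\de\lambda/y$. For $\tau\in B$ the class $\nabla_\tau\eta_u$ is
  represented by $-\tau u\,\partial_zf\,\de\lambda/2y^3$. So $\eta$ satisfies
  \eqref{eq:lenard}, and the converse follows from lemma \ref{lem:period}.

  For the direct statements we use the bilinear form
  \[
    \kappa(\ell\otimes\alpha,\,u\otimes\beta)=\pair{\nabla_{\ell u}\alpha}{\beta}
    \qquad\text{on }(P_1\otimes F^1\VV_b)\times(U\otimes F^1\VV_b)\,.
  \]
  It is well defined because $F^1$ is isotropic. For any frame satisfying
  \eqref{eq:lenard},
  \begin{equation}
    \label{eq:kappa}
    \kappa(\ell\otimes\vartheta_v,\,u\otimes\beta)
    =\pair{\nabla_{\ell v}\vartheta_u}{\beta}\,.
  \end{equation}
  The first argument enters only through $\ell v\in P_g$, so $\kappa$ has rank at
  most $g+1$.

  (1) The chain is long. By corollary \ref{cor:lax}, $L$ is simple with finite
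  monodromy $W$, and $Y$ is empty. By \eqref{eq:rank} we have
  $n\leq\delta\leq2$. Also $V_0=0$, since its dimension is even and at most one.

  If $n=1$, then $L$ comes from a double cover $y^2=f(\lambda,z)$ of $Z$, where
  $f$ is squarefree of degree $\delta\leq2$ in $z$. The curves $C_b$ have genus
  $g$, so $f$ is a section of the pull-back of $\OO(2g+2)$ to $Z$. This is
  \eqref{eq:hyp}.

  It remains to exclude $n=\delta=2$. The restriction of $L$ to $C\simeq\PP^1$
  has monodromy $W$, hence no invariants. By \eqref{eq:euler} and
  \eqref{eq:zucker},
  \[
    D\cdot C=2g+4\,,\qquad E=E_C\simeq\OO(e_1)\oplus\OO(e_2)\,,\qquad
    e_1\geq e_2\,,\quad e_1+e_2=g+2\,.
  \]
  The polarization $(\cdot,\cdot)$ of $L$ identifies $E^*$ with the subsheaf of
  $E$ of bounded sections. The quotient is a sum of finite-dimensional spaces
  $Q_x$ over the branch points $x$, and $\Res_x(\cdot,\cdot)\,\de\lambda$ is a
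  nondegenerate form on $Q_x$. We choose the coordinate so that $\infty$ is not a
  branch point.

  We first bound $e_2$. As a finite subgroup of $\GL_2(\QQ)$, the group $W$ lies
  in a Weyl group of type $B_2$ or $G_2$. Take a nonzero section $\mu$ of
  $E^*(e_2)$, and multiply together the values on $\mu$ of all $8$ or $12$ roots.
  The product is a section of $\OO(8e_2)$ or $\OO(12e_2)$. It is nonzero, since
  otherwise the values of $\mu$ would span a mirror, which would be a rational
  $W$-invariant line. Where the local monodromy is a reflection, two of the
  factors vanish to order at least $1/2$. Where it is a rotation, all factors
  vanish to order at least $1/4$ for $B_2$ and $1/6$ for $G_2$. So the order of
  the product at each point is at least the drop, and $12e_2\geq2g+4$. As
  $g\geq17$, we find
  \begin{equation}
    \label{eq:split}
    4\leq e_2\leq e_1\leq g-2\,.
  \end{equation}

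  When $b$ moves in the direction $\tau\in B$, the branch point $x$ moves with
  velocity $c_x\tau(x)$. If $x$ lies on a fibre contained in $D$, then $c_x=0$.
  Otherwise $D$ is locally a graph $z=\zeta(\lambda)$, and
  $c_x=(\zeta'(x)-b'(x))^{-1}\neq0$. The components of $D$ other than fibres
  contribute at least $g\delta=2g$ to $D\cdot C$. So $c_x=0$ for at most four
  points.

  Write the elements of $F^1\VV_b=H^0(E(-2))$ as $\alpha\,\de\lambda$. Near $x$,
  the derivative of such a form at fixed $\lambda$ is $-c_x\tau(x)\,\de\alpha$
  plus a form which is holomorphic on $C_b$. The residue formula for the cup
  product gives, up to a nonzero constant, the formula of Rauch type
  \[
    \kappa(\ell\otimes\alpha,\,u\otimes\beta)
    =\sum_x c_x\Res_x(\ell\alpha,u\beta)\,\de\lambda\,.
  \]
  By \eqref{eq:split}, the products $\ell\alpha$ span $H^0(E(-1))$, which has
  dimension $g+2$, and the products $u\beta$ span $H^0(E(g-3))$. The latter space
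  maps onto $\bigoplus_xQ_x$, because $H^1(E^*(g-3))=0$. Since $\kappa$ has rank
  at most $g+1$, some nonzero section of $E(-1)$ has zero image in $Q_x$ whenever
  $c_x\neq0$. Multiplying it by a quartic that vanishes at the other branch
  points, we obtain a nonzero section of $E^*(3)$. This contradicts $e_2\geq4$.

  (2) Write $\vartheta_u=\eta_{Tu}$ with $T=T(b)\in\GL(U)$, and let
  $w\in P_{g-2}$. By \eqref{eq:kappa}, the element
  $\lambda\otimes\vartheta_w-1\otimes\vartheta_{\lambda w}$ is in the left kernel
  of $\kappa$. By \eqref{eq:kappa} for the frame $\eta$, the vector
  $\lambda T(w)-T(\lambda w)\in B$ is then in the kernel of the differential of
  the period map. This kernel is zero for general $b$. So
  $T(\lambda^j)=\lambda^jT(1)$ for $j\leq g-1$, and degrees show that $T$ is a
  scalar $c(b)$. Both frames satisfy \eqref{eq:lenard}, so
  $(\partial_{\ell u}c)\,\eta_v=(\partial_{\ell v}c)\,\eta_u$. Taking $u,v$
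  independent gives $\de c=0$.
\end{proof}

\subsection{Recursion operators}

We turn to pencils containing a symplectic structure. The next theorem is an
algebraic counterpart of the obstruction found by Brouzet and Fernandes
\cite{bro,fer}. As in their work, the point is that the action variables split
into sums along the eigenspaces of $N$.

\begin{teo}
  \label{teo:N}
  Let $h\colon M\to B$ be an algebraically integrable system on a symplectic
  variety $(M,\omega)$. Assume that every subgroup of finite index of the
  monodromy group acts irreducibly on $H^1(A_b,\CC)$. Let $\pi_1$ be a rational
  Poisson bivector compatible with $\omega^{-1}$. Suppose that the functions on
  $B$ commute for $\pi_1$, and that the $\omega$-Hamiltonian vector field of some
  nonconstant function on $B$ preserves $\pi_1$. Then the recursion operator $N$
  has a single eigenvalue at each point.
\end{teo}
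\begin{proof}
  By the assumption on the monodromy, the very general fibre is simple. So a
  nonzero invariant vector field on it has Zariski dense orbits. The polar
  divisors of $\omega$ and $N$ are invariant under the given flow, hence they
  disappear when $B$ is shrunk. Since the functions on $B$ commute for $\pi_1$,
  the operator $N$ preserves the vertical tangent spaces. The fibres being
  compact, $N$ descends to an endomorphism $N_B$ of $TB$. The operators $N$ and
  $N_B$ have the same eigenvalues, as $N$ is self-adjoint for $\omega$.

  Contraction with $\omega$ gives an isomorphism $\theta\colon TB\to F^1\VV$,
  which we view as a $\VV_\CC$-valued $1$-form. The $2$-forms
  $\omega(N^j\cdot,\cdot)$ are closed \cite{mm} and vanish on the fibres.
  Integrating them over $1$-cycles of the fibres shows that $\theta\circ N_B^j$
  is $\nabla$-closed for all $j\geq0$.

  Suppose that there are at least two eigenvalues. Pass to a finite \'etale cover
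  of an open subset of $B$ on which the spectrum splits into two disjoint
  nonempty parts, with spectral projectors $\Pi_1,\Pi_2$. By Runge's theorem,
  each $\Pi_i$ is locally a uniform limit of polynomials in $N_B$ with constant
  coefficients. So the forms $\theta_i=\theta\circ\Pi_i$ are closed, and their
  kernels are complementary foliations. In adapted local coordinates $(s_1,s_2)$
  and a flat trivialization, $\theta_i$ depends only on $s_i$.

  Since $F^1$ is isotropic, $\pair{\theta_1(s_1)}{\theta_2(s_2)}=0$ for all
  $s_1$ and $s_2$. So the flat subspaces spanned by the values of $\theta_1$ and
  $\theta_2$ are orthogonal. They are nonzero, and they are invariant under the
  monodromy of the cover because the $\theta_i$ are globally defined. By
  irreducibility both are the whole space, which contradicts the nondegeneracy of
  the polarization.
\end{proof}

\section{Examples and applications}
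\label{sec:ex}

\subsection{Spectral curves and short chains}

In the following examples \eqref{eq:lenard} is checked by differentiating the
given forms, and lemma \ref{lem:period} provides the pencil.

The model for corollary \ref{cor:lax} is the family of curves
\[
  \Gamma=y^s+\sum_{i=2}^s\bigl(a(\lambda)H_i(\lambda)+c_i(\lambda)\bigr)y^{s-i}=0\,,
\]
where $a$ and $c_i$ are general of degrees $d+1$ and $id$, and
$k_i=(i-1)d-1$. The frame is
\[
  \vartheta_u=\sum_i u_i\,y^{s-i}\frac{\de\lambda}{\partial_y\Gamma}
  =-\sum_i u_i\,\frac{\partial y}{\partial z_i}\frac{\de\lambda}{a}\,.
\]
These are the spectral curves of the matrix polynomials of \cite{bea}. Here $L$
is the standard representation of the symmetric group. For fixed $s$, all chains
are long when $d$ is large.

The hypersurface in theorem \ref{teo:radon} cannot be omitted. Take a
non-isotrivial family of elliptic curves $\mathcal E_\lambda$ with invariant
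differentials $\xi_\lambda$. Let $r=1$ and put
$A_b=\prod_{b(x)=0}\mathcal E_x$ and $\vartheta_u=\sum_xu(x)\xi_x/b'(x)$. The
periods of $\vartheta_u$ are contour integrals of $u\varpi\,\de\lambda/b$, where
$\varpi(\lambda)$ is a period of $\xi_\lambda$, so \eqref{eq:lenard} holds. Here
$L=0$ and $Y=\{z=0\}$.

Theorem \ref{teo:finite} fails for short chains. Let $G',G'',G_1,\dots,G_{33}$
be a basis of the quartic forms in four variables, and take $r=33$ and all
$k_i=1$. A point $b\in B$ defines a pencil of quartic surfaces
\[
  G'+\lambda G''+\sum_ib_i(\lambda)G_i=\Psi_0+\lambda\Psi_1\,,
\]
whose base curve has genus $33$. Let $A_b$ be its Jacobian. The double residues
$\vartheta_i=\Res(G_i\,\Omega/\Psi_0\Psi_1)$, where $\Omega$ is the standard
$3$-form on $\PP^3$ with values in $\OO(4)$, form a frame satisfying
\eqref{eq:lenard}. The symplectic leaves are the systems of Mukai \cite{muk}.
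The Leray spectral sequence of the blow-up of $\PP^3$ along the base curve shows
that $L$ is the Tate twist of the primitive cohomology of the quartics. Its
monodromy is infinite.

Finally, a single short chain can have a spectral variation of rank two. Let
$I_2,I_6$ be the basic invariants of the Weyl group of $G_2$. Define
$\mu(\lambda,z)$ by $I_2(\mu)=c_2(\lambda)$ and
$I_6(\mu)=a(\lambda)z+c_6(\lambda)$, with $c_2,a,c_6$ general of degrees
$2,2,6$, and let $k=4$. There are $12$ branch points on a general section, so the
Prym variety has dimension $4$. The forms
$u\,(\partial\mu/\partial I_6)\,\de\lambda$, $u\in P_3$, are a frame satisfying
\eqref{eq:lenard}.

\subsection{Elliptic Calogero-Moser and Hitchin systems}

The elliptic Calogero-Moser system is the Seiberg-Witten system of \cite{dw},
and so belongs to the class proposed in \cite{bt}.

\begin{cor}
  The monodromy hypothesis of theorem \ref{teo:N} holds for the elliptic
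  Calogero-Moser system of $n\geq3$ particles with nonzero coupling, in the centre
  of mass frame, and for the $\SL_n$ Hitchin system, $n\geq2$, on a curve of genus
  at least two. For these systems there is no rational recursion operator $N$ such
  that the traces of its powers form a complete set of functions on the base.
\end{cor}
\begin{proof}
  The traces of the powers of a recursion operator commute for both brackets and
  their flows preserve $N$ \cite{mm}. If they formed a complete set, theorem
  \ref{teo:N} would make them functions of a single eigenvalue, although
  $\dim B\geq2$. So it suffices to prove the first assertion.

  For the Hitchin system, the monodromy group is generated by the transvections
  along a single orbit of vanishing cycles which spans the cohomology \cite{bar}.
  It is therefore Zariski dense in the symplectic group \cite[4.4]{del2}.

  The Calogero-Moser Hamiltonians on an elliptic curve $\mathcal E$ are the
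  coefficients of
  \[
    J(x)=\sum_I\ \prod_{\{i,j\}\in I}\nu\,\wp(q_i-q_j)\prod_{l\notin\bigcup I}(x-p_l)\,,
    \qquad\nu\neq0\,,
  \]
  where $I$ runs through the sets of disjoint pairs of indices \cite{woj}. Modulo
  permutations, a general level set $J(x)=\prod(x-a_l)$ is birational to a
  Jacobian of dimension $n$ \cite{kri}. Its holomorphic $1$-forms are
  $\partial_{a_l}\sum p_i\,\de q_i$.

  Suppose that all the $a_l$ are far apart. Over a compact set of configurations
  of distinct points, the level set has a branch $p_l=a_l+o(1)$, on which these
  forms are $\de q_l+o(1)$. Comparing periods identifies the rational first
  homology of the Jacobian with $\QQ^n\otimes H_1(\mathcal E)$ throughout this
  connected region.

  Now let $(a_1,a_2)$ move in a compact set of regular values of the two-particle
  system, and let the other $a_l$ and their differences tend to infinity. On
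  compact sets the level set converges, together with its $1$-forms, to that of
  two interacting particles and $n-2$ free ones. So the monodromy in $(a_1,a_2)$ is
  that of the two-particle system. The relative motion of two particles takes
  place on the non-isotrivial family $y^2=(4x^3-g_2x-g_3)(\nu x+c)$, whose
  monodromy is Zariski dense in $\SL_2$.

  The same holds for each pair of indices. Thus the identity component of the
  Zariski closure of the monodromy contains $\SL(\rho\otimes H_1(\mathcal E))$,
  acting trivially on the orthogonal complement, for every root $\rho$ of
  $A_{n-1}$. The homology in the centre of mass frame is the sum of the planes
  $\rho\otimes H_1(\mathcal E)$. An invariant subspace of it contains each of
  these planes or is orthogonal to it. Since the root system is irreducible, the
  subspace is zero or everything.
\end{proof}

\begin{rem}
  The obstruction does not apply to the rank two Gibbons-Hermsen system considered
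  in \cite{bt}, whose fibres are not compact. In the notation of that paper,
  diagonalize $X$, with eigenvalues $x_i$. The reduced symplectic form can be
  written $\de\sum(p_i\,\de x_i+s_i\,\de\psi_i)$, where
  $\psi_i=\log(v_{i2}/v_{i1})$, and the Hamiltonians are multiples of
  $\sum x_i^k/k$ and $\sum x_i^ks_i$. The closed forms
  $\omega_m=\de\sum x_i^m(p_i\,\de x_i+s_i\,\de\psi_i)$ satisfy
  $\omega_m=\omega_0(N^m\cdot,\cdot)$ for an operator with
  $N^*\de x_i=x_i\,\de x_i$ and $N^*\de s_i=\de(x_is_i)$. So $N$ is a rational
  recursion operator on the reduced phase space, and it links both families of
  Hamiltonians by Lenard relations.
\end{rem}

\section{Final remarks}
\label{sec:fin}

We do not claim that our numerical thresholds are optimal. For $7\leq g\leq16$
the proof of theorem \ref{teo:one} leaves one alternative to \eqref{eq:hyp},
namely the Prym variety attached to a finite subgroup of $\GL_2(\mathbb Z)$. We do
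not know whether it occurs in this range. Nor do we know whether theorem
\ref{teo:finite} holds with a lower bound on the length that is independent of
$g$.

For several chains, corollary \ref{cor:lax} determines the fibres and gives a Lax
form of the flows, but it does not identify the two brackets. It is natural to ask
whether, for long chains and $g+r$ moduli, the spectral variation has rank exactly
$r$ and the action variables of $\pi_\ell$ are the periods of a differential
$\mu(\lambda,H(\lambda))\,\de\lambda/\ell$, as in the first example of section
\ref{sec:ex}.

\end{document}
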